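\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathcal{D}}
\def\ip#1#2{\langle#1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}

\title{Totally Geodesic Distributions on Spheres and Conservation of Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study linear velocity constraints that exert no force on a free particle, that is, totally geodesic distributions, on spaces of constant curvature.
Hangan and Lutz classified those of corank one on the round sphere $S^n$.
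We extend the classification to every corank $c<n/2$: unless $(n,c)=(15,7)$, such a distribution is the orthogonal complement of $c$ pointwise independent Killing fields.
The excluded case is a true exception, as the octonionic Hopf fibration shows.
We also prove a local theorem, valid in Euclidean and hyperbolic space as well, for completely nonholonomic distributions that satisfy a rank condition at a single point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Constraints That Exert No Force}
Let a free particle move on a Riemannian manifold with its velocity confined to a distribution $\D$.
In general a reaction force is needed to keep the velocity in $\D$.
This force vanishes for all admissible motions exactly when every geodesic that is tangent to $\D$ at one point stays tangent to $\D$.
The distribution, which need not be integrable, is then called {\em totally geodesic} or {\em geodesically invariant} (see, e.g., \cite{Le1998,Mu2018}).

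Symmetry supplies examples.
If $K_1,\dots,K_c$ are pointwise independent Killing fields, then the momenta $\ip{K_s}{\dot q}$ are conserved along geodesics, and so the constraints
\begin{equation}
\label{eq:momenta}
\ip{K_s}{\dot q}=0,\qquad s=1,\dots,c,
\end{equation}
exert no force.
The fields need not span a Lie algebra.
We are interested in the converse: on a space of constant curvature, must a constraint that exerts no force have the form~\eqref{eq:momenta}?

\subsection{The Theorem of Hangan and Lutz}
Hangan and Lutz~\cite{HaLu1983} answered this question for a single constraint on the sphere.
Using the fundamental theorem of projective geometry, they showed that a totally geodesic hyperplane field on $S^n$ is orthogonal to a Killing field.
Schmidt, Shankar, and Spatzier applied this theorem to spherical rank rigidity and extended it to hyperplane fields with singularities~\cite{ScShSp2016,ScShSp2018}.

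\subsection{Higher Corank}
To our knowledge, the case $c\ge2$ has been understood only in the presence of additional structure.
If $\D^\perp$ is integrable, then it defines a Riemannian foliation, and the Riemannian foliations of round spheres were classified by Gromoll and Grove~\cite{GrGr1988}, Wilking~\cite{Wi2001}, and Lytchak and Wilking~\cite{LyWi2016}.
If $\D$ is an eigendistribution of an Osserman curvature tensor, then the work of Nikolayevsky~\cite{Ni2003,Ni2005} on Clifford structures applies.

The theorem of Hangan and Lutz cannot carry over without restrictions.
The great circle fibrations of $S^3$ depend on arbitrary functions~\cite{GlWa1983}, so the rank must not be too small.
Moreover, the horizontal distribution of the octonionic Hopf fibration $S^{15}\to S^8$ is totally geodesic and of rank eight, yet no nonzero Killing field is orthogonal to it.

\subsection{Main Results}
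We show that the converse holds on the sphere outside these two situations.
Namely, {\em every smooth totally geodesic distribution of corank $c<n/2$ on $S^n$ has the form~\eqref{eq:momenta}, unless $(n,c)=(15,7)$} (Theorem~\ref{thm:sphere}).
Nothing is assumed about $\D^\perp$, and continuity of $\D$ suffices except for two further pairs $(n,c)$.
We also prove a local result on all space forms (Theorem~\ref{thm:local}).
It shows, for instance, that a completely nonholonomic totally geodesic distribution with $c<n/2$ has the form~\eqref{eq:momenta} as soon as its Levi forms are generic at one point.
For $(n,c)=(15,7)$ we give two inequivalent exceptions, but we do not classify that case.

\subsection{Outline of the Paper}
Section~\ref{sec:setup} restates the problem in projective terms, reduces it to an arbitrarily small open set, and introduces the rank condition.
Section~\ref{sec:local} contains the local theorem.
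Section~\ref{sec:sphere} gives the classification on spheres, followed by examples.

\section{Totally Geodesic Distributions on Space Forms}
\label{sec:setup}

\subsection{Projective Formulation}
Let $V=\R^{n+1}$, and let $Q\subset V$ be the unit sphere, the Euclidean hyperplane $x_0=1$, or the hyperboloid model of hyperbolic space.
In each case the geodesics are the intersections of $Q$ with two-dimensional linear subspaces.
The one-forms dual to Killing fields are the forms $v\mapsto A(p,v)$, where $v\in T_pQ$ and $A\in\Lambda^2V^*$.

Let $\D$ be a distribution of rank $r\ge1$ and corank $c=n-r\ge1$ on a connected open set $U\subset Q$.
It is smooth unless stated otherwise.
We set
\begin{equation*}
E_p=\R p\oplus\D_p\subset V,\qquad N_p=E_p^\circ\subset V^*,
\end{equation*}
so that $\dim E_p=r+1$ and $\dim N_p=c$.
Both are extended to the open cone over $U$ by $E_{tp}=E_p$ for $t>0$.

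\begin{definition}
Let $W\subset\Lambda^2V^*$ be a subspace of dimension $c$.
We say that $\D$ is {\em defined by $W$} on an open set if $N_p=\{A(p,\cdot)\mid A\in W\}$ at every point $p$ of that set.
\end{definition}

This is a restatement of Eq.~\eqref{eq:momenta}, including the pointwise independence of the Killing fields.

Suppose that $\D$ is totally geodesic.
Let $O\subset U$ be a small convex ball, or the whole sphere when $U=S^n$.
Then
\begin{equation}
\label{eq:symmetry}
q\in E_p\iff p\in E_q
\end{equation}
for all $p,q$ in the cone over $O$.
Indeed, for linearly independent $p,q\in O$, each side says that the geodesic joining them is tangent to $\D$.
If $U=S^n$, then also $E_{-p}=E_p$, since every great circle through $p$ passes through $-p$.

\subsection{Completely Nonholonomic Distributions}
A distribution is {\em completely nonholonomic} if its sections and their iterated brackets span every tangent space.
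We use Chow's theorem in the following form (see, e.g., \cite[Chapter~5]{AgSa2004}).

\begin{theorem}[Chow--Rashevsky]
If a family of smooth vector fields on a connected manifold spans every tangent space together with its iterated brackets, then any two points are joined by finitely many arcs of integral curves of the family, traversed in either direction.
\end{theorem}

As a consequence, it is enough to find $W$ on one open set.

\begin{proposition}
\label{prop:propagation}
Let $\D$ be totally geodesic, and suppose that either
\begin{enumerate}
\item[(i)] $\D$ is smooth and completely nonholonomic, or
\item[(ii)] $\D$ is continuous, $U=S^n$, and $2c\le n$.
\end{enumerate}
If $\D$ is defined by $W$ on a nonempty open set, then it is defined by $W$ on $U$.
\end{proposition}

\begin{proof}
Let $G$ be the largest open set on which $\D$ is defined by $W$, and let $O$ be as in Eq.~\eqref{eq:symmetry}.
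We claim that $p\in G\cap O$ and $q\in E_p\cap O$ imply $q\in G$.
Since $p\in E_q$, the subspace $E_{q'}$ meets $G\cap O$ for all $q'$ near $q$.
For $p'\in G\cap O$ we have
\begin{equation*}
p'\in E_{q'}\iff q'\in E_{p'}\iff A(q',p')=0\ \text{ for all }A\in W.
\end{equation*}
Two linear subspaces that have the same nonempty intersection with an open subset of $Q$ are equal.
Hence $E_{q'}$ is the common kernel of the forms $A(q',\cdot)$, which proves the claim.

In case (ii), take $p\in G$ and any $p'\in S^n$.
There is a unit vector $q\in E_p\cap E_{p'}$, and two applications of the claim give $p'\in G$.

In case (i), any nonzero $x\in\D_p$ extends to a local section of $\D$ whose integral curves are geodesics: extend it as a section of $\D$ along a hypersurface transverse to $x$, and then follow the geodesics.
Thus every point lies in a convex ball $O$ on which $\D$ has a frame of such fields.
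By Chow's theorem and the claim, $O$ is either contained in $G$ or disjoint from it.
So $G$ is open and closed in $U$.
\end{proof}

\subsection{A Rank Condition}
Choose a local frame of $N$, that is, a smooth family of isomorphisms $w(p)\colon\R^c\to N_p$, homogeneous of degree one in $p$.
For $\xi\in\R^c$ define
\begin{equation*}
b_\xi(v,q)=\ip{\partial_vw(p)\,\xi}{q},\qquad v\in V,\quad q\in E_p.
\end{equation*}
This vanishes for $v=p$, so $b_\xi$ is a bilinear form on $(V/\R p)\times E_p$.
A change of frame only transforms $\xi$ linearly.
We extend $b$ to complex arguments and put
\begin{equation*}
Z_j=\{[\xi]\in\C P^{c-1}\mid\rank b_\xi\le j\}.
\end{equation*}

\begin{definition}
The distribution $\D$ is {\em nondegenerate at $p$} if $\dim Z_j\le j-2$ for every $j$ for which $Z_j$ is nonempty.
\end{definition}

This is an open condition on $p$, because fiber dimension is upper semicontinuous in projective families.
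It can often be read off from the {\em Levi forms} $d\alpha_\xi|_{\D\times\D}$ of the constraint one-forms $\alpha_\xi=w\xi$.

\begin{proposition}
\label{prop:criteria}
A totally geodesic distribution is nondegenerate at $p$ if one of the following holds there:
\begin{enumerate}
\item[(i)] $\rank b_\xi\ge\max\{2c-1,\,c+1\}$ for every real $\xi\ne0$;
\item[(ii)] the Levi form of every real $\xi\neq0$ has rank at least $\max\{2c-2,\,2\}$;
\item[(iii)] $c<r$, and the $c$-tuple of Levi forms lies outside a certain proper algebraic subset of $(\Lambda^2\D_p^*)^c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i).
Any nonzero complex $\xi$ can be rescaled so that $\xi+\bar\xi\ne0$, and then $2\rank b_\xi\ge\rank b_{\xi+\bar\xi}\ge2c-1$.
So $Z_j$ is empty for $j<c$.
The variety $Z_c$ has no real points, so it is empty or of dimension at most $c-2$.
For $j>c$ there is nothing to prove.

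Next, differentiating $\ip{w(p)\xi}{p}=0$ gives
\begin{equation}
\label{eq:radial}
b_\xi(v,p)=-\alpha_\xi(v).
\end{equation}
For $x\in\D_p$ and small $t$ we have $x\in E_{p+tx}$, and hence $b_\xi(x,x)=0$.
Therefore
\begin{equation}
\label{eq:Levi}
d\alpha_\xi(x,y)=2b_\xi(x,y),\qquad x,y\in\D_p.
\end{equation}
For $\xi\ne0$ the form $\alpha_\xi$ is nonzero and annihilates $\D_p$.
So $\rank b_\xi$ exceeds the rank of the Levi form by at least one, for real or complex $\xi$.
In particular, (ii) implies (i).

Finally, the complex skew $r\times r$ matrices of corank $t$ have codimension $t(t-1)/2$.
For a generic tuple with $c<r$, the points $[\xi]$ whose Levi form has corank $t$ therefore form a set of dimension at most
\begin{equation*}
c-1-t(t-1)/2\le r-t-1.
\end{equation*}
On this set $\rank b_\xi\ge r-t+1$, which settles case (iii).
\end{proof}

\section{Linearization Theorem}
\label{sec:local}

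Defining $\D$ by a subspace $W$ amounts to finding a frame $w$ that is linear in $p$.
We obtain one as a parallel frame of a flat connection.

\begin{theorem}[Linearization]
\label{thm:local}
Let $\D$ be a smooth, completely nonholonomic distribution of corank $c$ on a connected open subset $U$ of the sphere, Euclidean space, or hyperbolic space.
Suppose that $\D$ is nondegenerate at one point.
Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\D$ is totally geodesic.
\item[(ii)] $\D$ is the orthogonal complement of $c$ Killing fields that are linearly independent at every point of $U$.
\end{enumerate}
\end{theorem}

Nondegeneracy enters through an algebraic lemma.
Let $b_1,\dots,b_c$ be the forms $b_\xi$ for the standard basis of $\R^c$, regarded as polynomials in $(v,q)$.
Let $I\subset\C^n\times\C^{r+1}$ be their common zero set.
Put $k(q)=\dim\{\xi\in\C^c\mid b_\xi(\cdot,q)=0\}$, and let $I_0$ be the part of $I$ where $k(q)=0$.

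\begin{lemma}
\label{lem:prime}
If $\D$ is nondegenerate at $p$, then the ideal $(b_1,\dots,b_c)$ is prime and $I_0$ is dense in $I$.
Moreover, the map $B(v)\colon\xi\mapsto b_\xi(v,\cdot)$ is injective for generic $v$.
\end{lemma}

\begin{proof}
Consider the variety $X=\{([\xi],q)\mid b_\xi(\cdot,q)=0\}$.
Its fibers over $Z_j\setminus Z_{j-1}$ have dimension $r+1-j$, so nondegeneracy gives $\dim X\le r-1$.
Its fiber over $q$ has dimension $k(q)-1$.
For $k\ge1$, the set where $k(q)=k$ therefore has dimension at most $r-k$.
The fiber of $I$ over such a point has dimension $n-c+k$, and hence
\begin{equation*}
\dim(I\setminus I_0)\le n+r-c.
\end{equation*}
On the other hand, $I$ is cut out by $c$ equations, so each of its components has dimension at least $n+r+1-c$.
Thus $I_0$ is dense.

Now $I_0$ is a vector bundle of rank $n-c$ over a nonempty Zariski open subset of $\C^{r+1}$.
So $I$ is irreducible of codimension $c$.
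The differentials of the $b_s$ are independent on $I_0$.
A complete intersection has no embedded components~\cite[Chapter~18]{Ei1995}, so the ideal is radical, and hence prime.

The same count shows that $\{([\xi],v)\mid b_\xi(v,\cdot)=0\}$ has dimension at most $n-2$, which gives the last assertion.
\end{proof}

The second lemma uses the symmetry~\eqref{eq:symmetry}.
For linear maps $\R^c\to V^*$, we write $\equiv$ for equality modulo maps with values in $N_p$.

\begin{lemma}
\label{lem:second}
Let $\D$ be totally geodesic and nondegenerate at $p$, and let $T\subset V$ be a complement of $\R p$.
There is a unique linear map $\Gamma\colon T\to\operatorname{End}(\R^c)$ such that, at $p$,
\begin{equation}
\label{eq:Gamma}
\partial_v^2w\equiv2(\partial_vw)\,\Gamma(v)\quad\text{for all }v\in T.
\end{equation}
\end{lemma}

\begin{proof}
For $q\in E_p$ near $p$, consider the map $F_q(p')=\ip{w(p')\,\cdot\,}{q}\in(\R^c)^*$.
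By Eq.~\eqref{eq:symmetry}, it vanishes near $p$ on the linear subspace $E_q$, which contains $p$.
Its differential at $p$ has rank $c$ when $q=p$, by Eq.~\eqref{eq:radial}, and hence also for nearby $q$.
So the kernel of this differential is exactly $E_q$.
Thus, if $(v,q)$ is a real point of $I$ with $q$ near $p$, then $v\in E_q$ and $F_q(p+tv)=0$ for small $t$.
In particular the polynomial
\begin{equation*}
g_\xi(v,q)=\ip{\partial_v^2w(p)\,\xi}{q}
\end{equation*}
vanishes at $(v,q)$.

These points are the real points of the bundle $I_0$ over an open subset of $E_p$, so they are Zariski dense in $I$.
By Lemma~\ref{lem:prime}, $g_\xi$ belongs to the ideal $(b_1,\dots,b_c)$.
It has bidegree $(2,1)$ and each $b_s$ has bidegree $(1,1)$, so the coefficients can be taken to be real linear functions of $v$.
Doing this for a basis of vectors $\xi$ gives Eq.~\eqref{eq:Gamma}.
Uniqueness follows from the generic injectivity of $B(v)$.
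\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Conservation of momentum shows that (ii) implies (i).

Assume (i), and let $\D$ be nondegenerate at $p_0$.
Choose a complement $T$ of $\R p_0$, and work in a small ball about $p_0$ in the affine hyperplane $p_0+T$.
Lemma~\ref{lem:second} gives a map $\Gamma$ at each point of this ball.
It depends smoothly on the point, since it solves a linear system with smooth, injective coefficient matrix and smooth right-hand side.

For functions $\phi$ with values in $\operatorname{Hom}(\R^c,V^*)$ and constant vectors $v\in T$, define
\begin{equation*}
\nabla_v\phi=\partial_v\phi-\phi\,\Gamma(v).
\end{equation*}
Polarizing Eq.~\eqref{eq:Gamma} gives $\nabla_u\nabla_vw\equiv0$.
Therefore
\begin{equation}
\label{eq:R}
\nabla_u\nabla_vw=w\,R(u,v)
\end{equation}
for a smooth bilinear form $R$ with values in $\operatorname{End}(\R^c)$.
The commutator $[\nabla_v,\nabla_u]$ acts on every $\phi$ as right multiplication by the curvature matrix.
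Taking $\phi=w$, which is injective, we find that this matrix is $R(v,u)-R(u,v)$.

Now take $\phi=\nabla_vw$.
Eq.~\eqref{eq:R} gives
\begin{equation*}
(\nabla_vw)R(u,v)-(\nabla_uw)R(v,v)\equiv(\nabla_vw)\bigl(R(v,u)-R(u,v)\bigr).
\end{equation*}
Modulo $N_p$, the map $\nabla_vw$ is $B(v)$, and so
\begin{equation}
\label{eq:compatibility}
B(u)R(v,v)=B(v)\bigl(2R(u,v)-R(v,u)\bigr).
\end{equation}
This polynomial identity also holds for complex $u$ and $v$.
Let $(v,q)\in I_0$, apply the identity to $\xi$, and evaluate on $q$.
The right-hand side vanishes because $(v,q)\in I$.
Hence $b_{R(v,v)\xi}(\cdot,q)=0$, and $k(q)=0$ forces $R(v,v)\xi=0$.
By density, $R(v,v)$ vanishes on all of $I$.
But $I$ contains $(v,0)$ for every $v$, so $R$ is skew-symmetric.
Eq.~\eqref{eq:compatibility} now reads $3B(v)R(u,v)=0$, and the generic injectivity of $B(v)$ gives $R=0$.

The connection is therefore flat, and there is an invertible matrix function $M$ with $\partial_vM=-\Gamma(v)M$.
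It satisfies $\partial_v(\phi M)=(\nabla_v\phi)M$.
By Eq.~\eqref{eq:R}, the frame $wM$ is affine on our ball, so it is the restriction of a linear function on $V$.
Its columns are thus $A_s(p,\cdot)$ for bilinear forms $A_1,\dots,A_c$.
These are skew-symmetric, because $A_s(p,p)=0$ on an open cone.
So $\D$ is defined by $W=\Span\{A_s\}$ near $p_0$, and Proposition~\ref{prop:propagation} extends this to $U$.
\end{proof}

\begin{remark}
In Euclidean space the conclusion is that the constraints read $(M_sx+a_s)\cdot\dot x=0$ with constant skew matrices $M_s$ and constant vectors $a_s$.
For $c\le2$, condition (ii) of Proposition~\ref{prop:criteria} only asks that $\D+[\D,\D]$ fill one tangent space.
\end{remark}

\section{Classification on Spheres}
\label{sec:sphere}

\subsection{The Classification Theorem}
On the whole sphere no hypothesis on brackets is needed.
Call a subspace $W\subset\Lambda^2V^*$ {\em nonsingular} if each of its nonzero elements is a nondegenerate form.

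\begin{theorem}[Classification]
\label{thm:sphere}
Let $1\le c<n/2$ and $(n,c)\ne(15,7)$.
Then
\begin{equation*}
W\longmapsto\D_p=\{v\in T_pS^n\mid A(p,v)=0\text{ for all }A\in W\}
\end{equation*}
is a bijection from the nonsingular $c$-dimensional subspaces of $\Lambda^2V^*$ onto the smooth totally geodesic distributions of corank $c$ on $S^n$.
If also $(n,c)\ne(7,3),(15,6)$, then every continuous totally geodesic distribution of corank $c$ is of this form.
\end{theorem}

We use two topological results.
For $m=2^{4a+b}m'$ with $m'$ odd and $0\le b\le3$, let $\rho(m)=8a+2^b$.
Adams~\cite{Ad1962} proved that $S^{m-1}$ has at most $\rho(m)-1$ pointwise independent continuous vector fields.
By Steenrod~\cite[\S27]{St1951}, a sphere $S^n$ that carries a continuous field of $c$-planes with $2c\le n$ carries $c$ such vector fields.
Applied to $\D^\perp$, these give
\begin{equation}
\label{eq:Adams}
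c\le\rho(n+1)-1.
\end{equation}

In the next three lemmas $\D$ is a continuous totally geodesic distribution on $S^n$.
We put
\begin{equation*}
\mathcal R=\{(p,q)\in(V\setminus0)^2\mid q\in E_p\},
\end{equation*}
which is invariant under interchange of $p$ and $q$.
For a subspace $\Pi\subset V$, let $N(\Pi)$ be the sum of the $N_p$ over all nonzero $p\in\Pi$.
By Eq.~\eqref{eq:symmetry}, a vector $q\ne0$ is annihilated by $N_{p_1}+\dots+N_{p_k}$ exactly when $E_q$ contains $p_1,\dots,p_k$, and hence their span.
Therefore
\begin{equation*}
N(\Pi)=N_{p_1}+\dots+N_{p_k}\quad\text{for every basis $p_1,\dots,p_k$ of }\Pi,
\end{equation*}
and we also denote this space by $N(p_1,\dots,p_k)$.
Call $\Pi$ {\em free} if the sum is direct.
Subspaces $\Pi_1,\Pi_2$ of a free subspace are free, and a basis adapted to both shows that
\begin{equation}
\label{eq:intersection}
N(\Pi_1)\cap N(\Pi_2)=N(\Pi_1\cap\Pi_2).
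\end{equation}

The first two lemmas adapt the classical proof of the fundamental theorem of projective geometry.
Generic direct sums of two and three subspaces play a similar role in Nikolayevsky's treatment of Osserman tensors~\cite{Ni2003}.

\begin{lemma}
\label{lem:free}
Let $\Pi$ be free of dimension $k$, where $(k+1)c\le n+1$.
Then $\Pi+\R p$ is free of dimension $k+1$ for an open dense set of $p\in V$.
\end{lemma}

\begin{proof}
Let $K\subset V$ be the annihilator of $N(\Pi)$, so that $\dim K\ge c$.
The desired property means that $\dim(E_p\cap K)$ takes its least possible value $\dim K-c$.
This is an open condition.
Suppose that it fails on an open set.
On a smaller open set, $\dim(E_p\cap K)$ is a constant $d>\dim K-c\ge0$.
Then $\mathcal R_K=\{(p,q)\in\mathcal R\mid q\in K\}$ contains a topological manifold of dimension $n+1+d$.
However, projecting to $q$ and using the symmetry of $\mathcal R$, we see that $\mathcal R_K$ is a topological manifold of the smaller dimension $\dim K+n+1-c$.
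This contradicts invariance of domain.
\end{proof}

\begin{lemma}
\label{lem:continuous}
If $3c\le n+1$, then $\D$ is defined by some $W$ on $S^n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free}, there are independent vectors $e,p_0,q_0$ with free span.
The span of $e,p,q$ remains free for $(p,q)$ near $(p_0,q_0)$.
Fix $\eta\in N_e$.
Whenever $e$ and $x$ span a free plane, we have $\eta\in N_x\oplus N_{e-x}$.
Let $f(x)$ be the component of $\eta$ in $N_x$; it is continuous in $x$.

Eq.~\eqref{eq:intersection} gives first
\begin{equation*}
f(p)-f(q)\in N(p,q)\cap N(e-p,e-q)=N_{p-q},
\end{equation*}
and then
\begin{equation*}
\eta-f(p)+f(q)\in N(e-p,q)\cap N(e,p-q)=N_{e-p+q}.
\end{equation*}
Together these say that $f(p-q)=f(p)-f(q)$.
For small $u$, the difference $f(p+u)-f(p)$ thus equals $f(q+u)-f(q)$, and is independent of $p$.
Being continuous, $f$ is affine near $p_0$, say $f(p)=A(p,\cdot)+a$.
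The identity $\ip{f(p)}{p}=0$ holds on an open subset of $V$, so $a=0$ and $A$ is skew-symmetric.

The linear map $\eta\mapsto f(p)$ is an isomorphism $N_e\to N_p$, since $N_e\cap N_{e-p}=0$.
So the forms $A$ obtained in this way define $\D$ on an open set, and Proposition~\ref{prop:propagation} applies.
\end{proof}

\begin{lemma}
\label{lem:fullrank}
If $\D$ is smooth, then $\rank b_\xi=r+1$ for every real $\xi\ne0$ at every point.
If also $c<r$, then $\D$ is completely nonholonomic.
\end{lemma}

\begin{proof}
The set $\mathcal R$ is a smooth submanifold, and its projection to $p$ is a submersion.
By symmetry, so is its projection to $q$.
Locally $\mathcal R$ is the zero set of $F(p,q)=\ip{w(p)\,\cdot\,}{q}$, and $\partial_qF$ is surjective.
Since every variation of $q$ lifts to $\mathcal R$, the map $\partial_pF$ is surjective as well.
This means that $b_\xi(\cdot,q)\ne0$ for all real nonzero $\xi$ and $q\in E_p$, so $\rank b_\xi=r+1$.

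Restricting $b_\xi$ to $\D_p\times\D_p$ lowers its rank by at most $c+1$.
If $c<r$, then Eq.~\eqref{eq:Levi} shows that no nonzero $\xi$ has vanishing Levi form.
Hence $\D+[\D,\D]=TS^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
A nonsingular $W$ gives pointwise independent Killing fields, and hence a totally geodesic distribution.
Conversely, let $\D$ be totally geodesic.
Any $W$ that defines $\D$ on $S^n$ is nonsingular, so we need only prove existence and uniqueness of such a $W$.

We first check that
\begin{equation*}
3c\le n+1\quad\text{unless}\quad(n,c)=(7,3),\ (15,6),\ \text{or }(15,7).
\end{equation*}
Write $n+1=2^km'$ with $m'$ odd.
If $m'\ge3$, then Eq.~\eqref{eq:Adams} gives $3c<3\cdot2^k\le n+1$.
If $m'=1$ and $k\ge5$, use $\rho(32)=10$ and $\rho(2^k)\le2k+2$.
For $n=1,3,7,15$, the bound $c<n/2$ leaves only the three listed pairs.
By Lemma~\ref{lem:continuous}, it remains to treat smooth distributions with $(n,c)=(7,3)$ or $(15,6)$.
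By Lemma~\ref{lem:fullrank} and Theorem~\ref{thm:local}, it suffices to show that these are nondegenerate.

For $(7,3)$, every real $b_\xi$ with $\xi\neq0$ has rank $5$, so Proposition~\ref{prop:criteria}(i) applies.

For $(15,6)$, the form $b_\xi$ is a $15\times10$ matrix that is linear in $\xi$.
It has rank $10$ for real $\xi\ne0$, and hence rank at least $5$ for complex $\xi\ne0$.
So $Z_j$ is empty for $j\le4$, and is a proper subvariety of $\C P^5$ for $j\le9$.
Nondegeneracy can thus fail only if $\dim Z_5=4$.
Suppose so.
The four-dimensional components of $Z_5$ form a hypersurface that is invariant under conjugation and has no real points.
It is the zero set of a real squarefree homogeneous polynomial $h$ of degree at least two.
Along it every $10\times10$ submatrix of $b_\xi$ has corank at least five, so its determinant is divisible by $h^5$.
These determinants have degree ten and do not all vanish identically.
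One of them is therefore a nonzero constant multiple of $h^5$.

We obtain real $10\times10$ matrices $C_1,\dots,C_6$ all of whose nontrivial real linear combinations are invertible.
The tangential parts of $x\mapsto C_1^{-1}C_sx$, for $s=2,\dots,6$, are then five independent vector fields on $S^9$.
This contradicts $\rho(10)=2$, and existence is proved.

For uniqueness, let $W$ define $\D$, and let $A\in\Lambda^2V^*$ satisfy $A(p,\cdot)\in N_p$ for all $p$.
Write $A(p,\cdot)=A_p(p,\cdot)$ with $A_p\in W$.
Then
\begin{equation*}
(A_p-A_{p+q})(p,\cdot)+(A_q-A_{p+q})(q,\cdot)=0,
\end{equation*}
so $A_p=A_q$ whenever $p$ and $q$ span a free plane.
For fixed $p$ this holds for a dense set of $q$, by Lemma~\ref{lem:free}.
Hence $A=A_p\in W$, and $W$ is determined by $\D$.
\end{proof}

\begin{remark}
Nonsingular subspaces form an open subset of the Grassmannian of $c$-planes in $\Lambda^2V^*$.
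By the Hurwitz--Radon construction, this subset is nonempty whenever Eq.~\eqref{eq:Adams} holds.
In the range of the theorem, the totally geodesic distributions then form a manifold of dimension $c\,(n(n+1)/2-c)$.
For $c\ge3$ this exceeds $\dim PGL(n+1,\R)$, so there are continuous moduli even up to projective transformations.
\end{remark}

\subsection{Examples with Conserved Momenta}

\begin{example}[Complex projective space]
Let $\D$ be a smooth totally geodesic distribution of real corank $c$ on $\C P^m$ with the Fubini--Study metric, where $1\le c<m$ and $(m,c)\ne(7,6)$.
Its horizontal lift to $S^{2m+1}$ is totally geodesic of corank $c+1$, so it is defined by a nonsingular subspace $W$.
By the uniqueness argument above, $W$ is invariant under the Hopf action and contains the K\"ahler form $\omega$ of $\C^{m+1}$.
Thus $W=W_0\oplus W_2$, where $W_0$ consists of $(1,1)$-forms and $W_2$ consists of the real parts of a complex vector space of $(2,0)$-forms.

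For $A\in W_0$, the form $A-\lambda\omega$ is degenerate for some real $\lambda$, and hence $W_0=\R\omega$.
Every complex pencil of forms has a degenerate member, so $\dim_\R W_2\le2$.
We conclude that $c=2$, that $m$ is odd, and that $\D$ is the holomorphic contact structure given by a complex symplectic form.
\end{example}

\begin{example}[Riemannian foliations]
Suppose that $\D^\perp$ is integrable and that $\D$ is totally geodesic and satisfies the hypotheses of Theorem~\ref{thm:local} or~\ref{thm:sphere}.
The Killing fields tangent to $\D^\perp$ form a Lie algebra and span $\D^\perp$, so the leaves are local orbits of a group of isometries.
On the whole sphere this is known from \cite{GrGr1988,LyWi2016}.
Theorem~\ref{thm:local} also applies to foliations of open subsets of any space form.
\end{example}

\subsection{Examples without Conserved Momenta}
Let $P_0,\dots,P_8$ be symmetric $16\times16$ matrices with $P_iP_j+P_jP_i=2\delta_{ij}$.
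The matrices $J_i=P_0P_i$, for $1\le i\le8$, are anticommuting orthogonal complex structures, and they generate the full matrix algebra.
The following two distributions on $S^{15}$ come from these classical structures.
Both have corank seven.

\begin{example}[The octonionic Hopf fibration]
\label{ex:Hopf}
The Hopf map is $p\mapsto(\ip{P_ip}{p})_{i=0}^8$.
It is a Riemannian submersion after rescaling the target, so its horizontal distribution is totally geodesic.
Here $E_p=\Span\{P_0p,\dots,P_8p\}$.
If a skew matrix $K$ satisfies $\ip{Kp}{P_ip}=0$ for all $p$ and $i$, then it commutes with every $P_i$.
So it is scalar, and hence zero.
\end{example}

\begin{example}[The Hurwitz--Radon distribution]
\label{ex:HR}
Let $\D_p=\Span\{J_1p,\dots,J_8p\}$.
A unit tangent vector in $\D_p$ is $Jp$ for a complex structure $J$ in the span of the $J_i$.
The corresponding great circle $e^{tJ}p$ stays tangent to $\D$, so $\D$ is totally geodesic.
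A skew matrix $K$ with $Kp\perp\D_p$ for all $p$ anticommutes with every $J_i$.
So does $P_0$, and thus $K$ is a multiple of the symmetric matrix $P_0$.
Again $K=0$.

This distribution is not diffeomorphic to the previous one.
At a point with $P_1p=p$, the vectors $p,J_2p,\dots,J_8p$ span the $+1$-eigenspace of $P_1$, which contains $J_jJ_kp$ for all $j,k\ge2$.
So all Levi forms vanish on a hyperplane in $\D_p$.
For the Hopf fibration, the Levi form of every real $\xi\ne0$ is nondegenerate at every point.
\end{example}

\section{Conclusion and Future Work}
We extended the classification of Hangan and Lutz from corank one to all coranks $c<n/2$ on $S^n$, with the single necessary exception $(n,c)=(15,7)$.
In this range, a constraint exerts no force precisely when it is the zero level of $c$ conserved momenta.
The same holds locally on every space form under a condition at one point.

The following questions remain:
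\begin{itemize}
\item {\em The exceptional case.}
We do not know whether Examples~\ref{ex:Hopf} and~\ref{ex:HR} are the only exceptions of corank seven on $S^{15}$, up to projective transformations.
By Theorem~\ref{thm:local} and Lemma~\ref{lem:fullrank}, any smooth exception must be degenerate at every point.
\smallskip
\item {\em Distributions of small rank.}
Great circle fibrations are flexible, but they are integrable.
It would be interesting to classify the completely nonholonomic totally geodesic distributions with $c>n/2$.
\end{itemize}

\end{document}
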